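\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\let\epsilon\varepsilon
\let\phi=\varphi

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Polynomial strong factorization]{Strong factorization of toric birational maps of 3-folds by polynomially many blow ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a proper toric birational map of nonsingular 3-folds has a strong factorization whose length is polynomial in the number of cones and in the exponents of the map. Each nonsingular toric 3-fold carries a canonical tower of blow ups of invariant curves, and after polynomially many steps this tower is also a sequence of such blow ups of any other given nonsingular toric model. The existence of a strong factorization, which is Oda's conjecture in dimension three, is a recent theorem of Tschinkel and Zhang. Our proof does not use their theorem.
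\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak k$ be a field, and suppose that $f:X\dashrightarrow Y$ is a proper birational map of nonsingular $\mathfrak k$-varieties. A strong factorization of $f$ is a commutative diagram
$$
\begin{array}{ccccc}
&&Z&&\\
&\swarrow&&\searrow&\\
X&&\stackrel{f}{\dashrightarrow}&&Y
\end{array}
$$
in which both morphisms from $Z$ are compositions of blow ups with nonsingular centers. Oda \cite{O} conjectured that a toric map always has a strong factorization with torus invariant centers.

The effective factorization problem is to bound the number of blow ups. In invariant charts, a toric map and its inverse are given by monomials, and we call the largest absolute value $H$ of an exponent the height of the map. A bound must grow with $H$. For example, a nonsingular common subdivision of the fan of $(\PP^1)^3$ and its image under $(v_1,v_2,v_3)\mapsto(v_1,v_2+Hv_1,v_3)$ contains the rays through $(1,j,0)$ for $0\le j\le H$. The question is whether a polynomial bound exists. For surfaces, this follows from the Euclidean algorithm.

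Weak factorization, in which blow ups and blow downs may alternate, is proven for toric 3-folds in \cite{D}, and for all toric varieties in \cite{M} and \cite{Wl}. Adiprasito and Pak \cite{AP} prove strong factorization by weighted blow ups in all dimensions, with a cubic bound for triangulations of a convex polygon. Their intermediate varieties are singular in general. Da Silva and Karu \cite{DK} study an algorithm which uses only ordinary blow ups, and conjecture that it terminates. They find that it can turn two sequences of 40 blow ups into hundreds of thousands.

Oda's conjecture in dimension three was proven by Tschinkel and Zhang \cite{TZ}. Together with toroidalization \cite{C}, this gives strong factorization for all nonsingular projective 3-folds over an algebraically closed field of characteristic zero. The proof in \cite{TZ} fixes a lattice vector, and is a descending induction on the largest value taken on this vector by the normal of a wall. Each round of the induction adapts both fans to a set of planes determined by the previous round. To our knowledge, no polynomial bound has been obtained by this or any other method.

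In this paper we prove a polynomial bound in dimension three. We also show that $Z$ can be chosen independently of $X$. We construct a canonical tower $Y_t\rightarrow Y$, $t\ge1$, of blow ups of invariant curves, with at most $512\,t^{9/4}$ blow ups for each maximal cone of $Y$. If $f$ is a morphism of height $H$, then $Y_t$ is obtained from $X$ by blow ups of invariant curves as soon as $t\ge 8H^6$, and the exponent 6 is best possible. For a general $f$ the same holds with a larger power of $H$. In particular, one projective 3-fold, of Picard number polynomial in $R$, is an iterated blow up of every complete nonsingular toric 3-fold whose ray generators lie in $[-R,R]^3$. We prove nothing in dimension four or more, where Oda's conjecture remains open.

The factorization is found by a greedy algorithm. We attach a weight $d$ to each invariant curve, and always blow up a curve of largest weight. In Section \ref{Section2} we define $d$ and the reduced cones, which make up the canonical tower. A cone which fails to be reduced at the moment it is subdivided has a faulty side. The main point, proven in Section \ref{Section3}, is that an invariant $N$ of the planes containing the faulty sides never increases. A plane with bounded $N$ can only contain faulty sides of large weight, so these sides eventually disappear. In Section \ref{Section4} we deduce that the outcome of the algorithm is independent of the starting fan, up to disjoint Atiyah flops which one more round of blow ups removes. Section \ref{Section5} contains the statements and proofs for morphisms (Theorem \ref{TheoremA}) and for birational maps (Theorem \ref{TheoremB}).

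Several ingredients have precedents. Keeping a bound on the normals of new walls is the method of \cite{TZ}. Our weight is Ward's distance from cluster analysis \cite{Wa}, and the algorithm is an arithmetic analogue of longest edge bisection \cite{R}. In dimension two, weights of the form $\phi(u)+\phi(v)-\phi(u+v)$ govern tropical wave fronts \cite{MS}. Reduced cones are defined by Delaunay's empty ellipsoid condition, and Lemma \ref{criterion} is the classical fact that a metric on four points is a nonnegative combination of cuts \cite{DL}.

The principal definitions are:

reduced, Definition \ref{reduced},

marked triangle and faulty side, Definition \ref{faulty},

$t$-final, Definition \ref{final},

the canonical tower, Definition \ref{tower}.

\section{The weight $d$ and reduced cones}\label{Section2}

Throughout, a fan is a finite nonsingular fan in $\RR^3$, for the lattice $\ZZ^3$, all of whose maximal cones have dimension three. A {\it triangle} $\langle a,b,c\rangle$ is the cone spanned by a basis $a,b,c$ of $\ZZ^3$. These vectors are its vertices, and its two dimensional faces $ab$, $bc$, $ac$ are its sides. The sides of the triangles of a fan are its edges. The {\it bisection} of an edge $ab$ is the star subdivision at $a+b$. It corresponds to the blow up of a nonsingular invariant curve.

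In this section and the next, all triangles are contained in $\sigma=\RR_{\ge0}^3$. Write $q_v=q(v)=v_1+v_2+v_3$, and let $|v|$ be the Euclidean norm. For $u,v\in\ZZ^3$, set
$$
[u,v]=q_vu-q_uv,\qquad N(u,v)=\big|[u,v]\big|^2.
$$
If $u,v$ are linearly independent and $q_u,q_v>0$, define positive numbers
$$
\delta(u,v)=\frac{N(u,v)}{q_uq_v},\qquad d(u,v)=\frac{\delta(u,v)}{q_u+q_v}.
$$
We call $d(u,v)$ the {\it weight} of $uv$. With $\phi(v)=|v|^2/q_v$, expansion gives
\begin{equation}\label{eq1}
\begin{array}{l}
\delta(u,v)=q_v\phi(u)+q_u\phi(v)-2\,u\cdot v,\\
d(u,v)=\phi(u)+\phi(v)-\phi(u+v).
\end{array}
\end{equation}
If $\langle a,b,c\rangle$ is a triangle and $p=a+b$, then $[a,p]=[a,b]$. This and (\ref{eq1}) give
\begin{equation}\label{eq2}
\begin{array}{l}
N(a,p)=N(a,b),\qquad \delta(a,p)=q_b\,d(a,b),\\
\delta(p,c)=\delta(a,c)+\delta(b,c)-q_c\,d(a,b).
\end{array}
\end{equation}

We have $[u,v]=(1,1,1)\times(u\times v)$. Thus if $u\times v=(n_1,n_2,n_3)$, then
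\begin{equation}\label{eq3}
N(u,v)=(n_1-n_2)^2+(n_1-n_3)^2+(n_2-n_3)^2.
\end{equation}
In particular, the value of $N$ on a side of a triangle depends only on the plane which it spans. The same description of $[u,v]$ shows that
\begin{equation}\label{eq4}
\big|[u,v]\times[w,v]\big|=\sqrt3\,|q_v\det(u,v,w)|.
\end{equation}
Suppose that $u,v,w\in\ZZ^3$ are linearly independent and $q_v,q_w>0$. By (\ref{eq4}), $N(u,v)N(v,w)\ge3q_v^2$. Since $q_v^2\ge4q_w(q_v-q_w)$, we obtain
\begin{equation}\label{eq5}
\delta(v,w)\ge\frac{3q_v}{q_wN(u,v)}\ge\frac{12\,(q_v-q_w)}{q_vN(u,v)}.
\end{equation}

\begin{Definition}\label{reduced}
Suppose that $\tau$ is a triangle and $\epsilon>0$. Let $\ell_{\tau,\epsilon}$ be the linear form whose value at each vertex $v$ of $\tau$ is $\phi(v)-\epsilon$, and let
$$
E_{\tau,\epsilon}(y)=|y|^2-q(y)\big(\ell_{\tau,\epsilon}(y)+\epsilon\big).
$$
We say that $\tau$ is $\epsilon$-reduced if $E_{\tau,\epsilon}(y)\ge0$ for all $y\in\ZZ^3$.
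\end{Definition}

The polynomial $E=E_{\tau,\epsilon}$ vanishes at the vertices of $\tau$. Denote these by $a_1,a_2,a_3$, and write $y=\sum x_ia_i$. By (\ref{eq1}),
\begin{equation}\label{eq6}
E=\sum_ig_{ii}\,x_i(x_i-1)+2\sum_{i<j}g_{ij}\,x_ix_j,
\end{equation}
where $g_{ii}=\epsilon q_{a_i}$ and $2g_{ij}=\epsilon(q_{a_i}+q_{a_j})-\delta(a_i,a_j)$. Let $\psi(x)=x(x-1)$, which is nonnegative on $\ZZ$. Then (\ref{eq6}) can be rewritten as
\begin{equation}\label{eq7}
\begin{array}{lll}
E&=&g_{12}\psi(x_1+x_2+x_3)+(g_{13}-g_{12})\psi(x_1+x_3)\\
&&+(g_{23}-g_{12})\psi(x_2+x_3)+(g_{11}-g_{13})\psi(x_1)\\
&&+(g_{22}-g_{23})\psi(x_2)+(g_{33}+g_{12}-g_{13}-g_{23})\psi(x_3).
\end{array}
\end{equation}

\begin{Lemma}\label{criterion}
A triangle is $\epsilon$-reduced if and only if the following hold for every ordering $u,v,w$ of its vertices:
\begin{enumerate}
\item[R1)] $d(u,v)\le\epsilon$.
\item[R2)] $\delta(v,w)\ge\epsilon(q_v-q_w)$.
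\item[R3)] $\delta(u,v)\le\delta(u,w)+\delta(v,w)$.
\end{enumerate}
In particular, the $\epsilon$ for which a given triangle is $\epsilon$-reduced form an interval.
\end{Lemma}

\begin{proof}
By (\ref{eq6}), the three conditions say that $E$ is nonnegative at $u+v$, at $v-w$ and at $u+v-w$ respectively. Thus they are necessary. Suppose that they hold, and number the vertices so that $g_{12}\le g_{13},g_{23}$. The first three coefficients in (\ref{eq7}) are then nonnegative. So are the last three, since they are the values of $E/2$ at $a_3-a_1$, $a_3-a_2$ and $a_1+a_2-a_3$.
\end{proof}

\begin{Lemma}\label{overlap}
Suppose that $\tau$ and $\tau'$ are $\epsilon$-reduced. Let $K$ be a cone spanned by lattice points $y$ such that $q_y>0$ and $E_{\tau,\epsilon}(y)=0$. If $K\cap\tau'$ has an interior point, then $\ell_{\tau,\epsilon}=\ell_{\tau',\epsilon}$.
\end{Lemma}

\begin{proof}
We have $E_{\tau,\epsilon}-E_{\tau',\epsilon}=qh$ with $h=\ell_{\tau',\epsilon}-\ell_{\tau,\epsilon}$. Thus $h\le0$ on the generators of $K$, and $h\ge0$ on the vertices of $\tau'$. So the linear form $h$ vanishes on a nonempty open set.
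\end{proof}

\begin{Lemma}\label{size}
Suppose that $\epsilon\le1$, and that $p$ is a vertex of an $\epsilon$-reduced triangle. Then
\begin{enumerate}
\item[1)] $d(y,p-y)\ge\epsilon$ for all $y\in\ZZ^3$ with $0<q_y<q_p$.
\item[2)] $q_p\le4\epsilon^{-3/4}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\ell$ be the linear form of Definition \ref{reduced}. We have $\phi\ge\ell+\epsilon$ at $y$ and at $p-y$, with equality at $p$. Now 1) follows from (\ref{eq1}). Since $N(y,p-y)=N(y,p)$, it implies
\begin{equation}\label{eq8}
N(y,p)\ge\epsilon\,q_yq_p^2/2\quad\mbox{if }0\le q_y\le q_p/2.
\end{equation}

To prove 2), we may assume that $q_p\ge2$. By (\ref{eq4}), the vectors $[y,p]$ with $y\in\ZZ^3$ form a plane lattice of covolume $\sqrt3\,q_p$. A Gauss reduced basis $[y,p]$, $[z,p]$ of this lattice has lengths $\lambda\le\mu$ with $\lambda\mu\le2q_p$. After changing signs and adding multiples of $p$, we have $0\le q_y,q_z\le q_p/2$. If $q_y=0$, then $\lambda^2=q_p^2|y|^2\ge2q_p^2>2q_p$, which is impossible. Thus $q_y\ge1$, and (\ref{eq8}) gives $\lambda\ge q_p\sqrt{\epsilon/2}$.

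The vector $[y,z]$ is a nonzero lattice point in the kernel of $q$, so its length is at least $\sqrt2$. From the identity $q_p[y,z]=q_z[y,p]-q_y[z,p]$ and (\ref{eq8}), we get
$$
\sqrt2\,q_p\le q_z\lambda+q_y\mu\le\frac{2\lambda\mu(\mu+\lambda)}{\epsilon q_p^2}\le\frac{4(\lambda\mu)^2}{\epsilon q_p^2\lambda}\le\frac{16}{\epsilon\lambda}\le\frac{16\sqrt2}{\epsilon^{3/2}q_p}.
$$
This proves 2).
\end{proof}

\section{Elimination of faulty sides above a cone}\label{Section3}

\begin{Definition}\label{faulty}
A marked triangle is a triangle $\langle a,b,c\rangle$ together with a choice of a side $ab$ of largest weight. Its level is $\eta=d(a,b)$, and its halves are $\langle a,a+b,c\rangle$ and $\langle b,a+b,c\rangle$. We say that
\begin{enumerate}
\item[1)] $ab$ is faulty if $\delta(a,c)+\delta(b,c)<\delta(a,b)$,
\item[2)] $bc$ is faulty if $\delta(a,c)<\eta(q_c-q_a)$,
\item[3)] $ac$ is faulty if $\delta(b,c)<\eta(q_c-q_b)$.
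\end{enumerate}
\end{Definition}

For such a marked triangle, we use the notation
$$
p=a+b,\quad A=q_a,\quad B=q_b,\quad C=q_c,\quad P=A+B,
$$
$$
r=\delta(a,c)/\eta,\qquad s=\delta(b,c)/\eta.
$$
Since $ab$ has largest weight,
\begin{equation}\label{eq9}
0<r\le A+C,\qquad 0<s\le B+C.
\end{equation}
By (\ref{eq2}),
\begin{equation}\label{eq10}
\begin{array}{l}
\delta(a,b)=\eta P,\qquad\delta(a,p)=\eta B,\qquad\delta(b,p)=\eta A,\\
\delta(p,c)=\eta(r+s-C)>0.
\end{array}
\end{equation}
The conditions for $ab$, $bc$ and $ac$ to be faulty are, respectively,
\begin{equation}\label{eq11}
r+s<P,\qquad r<C-A,\qquad s<C-B.
\end{equation}

\begin{Lemma}\label{halves}
Suppose that $\tau$ is a marked triangle of level $\eta$, and $\tau'$ is a half of $\tau$.
\begin{enumerate}
\item[1)] Every side of $\tau'$ has weight at most $\eta$.
\item[2)] The sum of $\delta$ over the sides of $\tau'$ is at most the corresponding sum for $\tau$.
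\item[3)] If $\tau$ has no faulty side, then $\tau$ and $\tau'$ are $\eta$-reduced.
\end{enumerate}
\end{Lemma}

\begin{proof}
By symmetry, we may take $\tau'=\langle a,p,c\rangle$. We have $B\le A+P$, and $r+s-C\le P+C$ by (\ref{eq9}), which proves 1). The sum for $\tau'$ minus the sum for $\tau$ is $\eta(r-A-C)\le0$, which proves 2).

For 3), use (\ref{eq7}) with $\epsilon=\eta$ and $(a_1,a_2,a_3)=(a,b,c)$. We have $g_{12}=0$ and $g_{13},g_{23}\ge0$. The last three coefficients are $\eta/2$ times $r+A-C$, $s+B-C$ and $r+s-P$, and these are nonnegative by (\ref{eq11}). Thus $\tau$ is $\eta$-reduced. Since $E_{\tau,\eta}(p)=0$, we have $E_{\tau',\eta}=E_{\tau,\eta}$.
\end{proof}

\begin{Lemma}\label{obtuse}
Suppose that $\langle u,v,w\rangle$ is a triangle with $\delta(u,v)\ge\delta(u,w)+\delta(v,w)$. Then $q_w<q_u+q_v$. Further, with $N=N(u,v)$,
\begin{equation}\label{eq12}
q_u+q_v\le\frac{N^2}{6}\qquad\mbox{and}\qquad d(u,v)\ge\frac{72}{N^3}.
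\end{equation}
The inequalities (\ref{eq12}) hold for every faulty side $uv$ of a marked triangle.
\end{Lemma}

\begin{proof}
Let $m=u+v$. By (\ref{eq2}), $0<\delta(m,w)\le(q_m-q_w)\,d(u,v)$, so $q_w<q_m$. Applying (\ref{eq5}) to $u,m,w$, we find that $d(u,v)\ge12/(q_mN)$. This says that $q_uq_v\le N^2/12$. Since $q_m\le2q_uq_v$, both inequalities of (\ref{eq12}) follow.

If the marked side $ab$ is faulty, then the hypothesis holds with $w=c$. If $bc$ is faulty, then by (\ref{eq10}) and (\ref{eq11}),
$$
\delta(b,p)+\delta(c,p)=\eta(A+r+s-C)<\eta s=\delta(b,c),
$$
so it holds with $w=p$. The case of $ac$ is symmetric.
\end{proof}

\begin{Theorem}\label{key}
Suppose that $\tau$ is a marked triangle, and $\tau'$ is a half of $\tau$, with any marking. If $e'$ is a faulty side of $\tau'$, then $\tau$ has a faulty side $e$ such that $N(e')\le N(e)$.
\end{Theorem}

\begin{proof}
We may take $\tau'=\langle a,p,c\rangle$. Let $\theta\eta$ be the level of $\tau'$, so that $0<\theta\le1$ by Lemma \ref{halves}. We have
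$$
N(a,p)=N(a,b)=\eta ABP,\qquad N(a,c)=\eta ACr,
$$
$$
N(b,c)=\eta BCs,\qquad N(p,c)=\eta PC(r+s-C).
$$
We go through the three possible markings of $\tau'$, writing out Definition \ref{faulty} for $\tau'$ by means of (\ref{eq10}).

\vskip .1truein
First suppose that the marked side of $\tau'$ is $ac$.

If $e'=ac$, then $B+(r+s-C)<r$. Thus $s<C-B$, and we take $e=ac$.

If $e'=pc$, then $B<\theta(P-A)=\theta B$, which is impossible.

If $e'=ap$, then $0<r+s-C<\theta(P-C)$. Thus $r+s<P$, and we take $e=ab$.

\vskip .1truein
Next suppose that the marked side of $\tau'$ is $pc$.

If $e'=pc$, then $B+r<r+s-C$, contrary to (\ref{eq9}).

If $e'=ac$, then $B<\theta(A-P)$, which is impossible.

If $e'=ap$, then $0<r<\theta(A-C)$. Thus $r<A-C$, so $r+s<P$ by (\ref{eq9}), and we take $e=ab$.

\vskip .1truein
Finally, suppose that the marked side of $\tau'$ is $ap$. Then $\theta=B/(A+P)$.

If $e'=ap$, then $2r+s<B+C$. If $ab$ is faulty in $\tau$ we take $e=ab$, so assume that $r+s\ge P$. Subtracting, we get $r<C-A$. Thus $bc$ is faulty in $\tau$, and $C>A$. Since $r+s\ge\max\{P,C\}$,
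$$
s=2(r+s)-(2r+s)>2\max\{P,C\}-B-C=A+|P-C|.
$$
It follows that $Cs>AP$. This is immediate if $C\ge P$. If $A<C<P$, it holds because
$$
C(A+P-C)-AP=(C-A)(P-C)>0.
$$
Thus $N(a,p)<N(b,c)$, and we take $e=bc$.

If $e'=pc$, then $0<r<\theta(C-A)$, so $bc$ is faulty in $\tau$. Since $P\theta<B$, (\ref{eq9}) gives
$$
Pr+As<B(C-A)+A(B+C)=PC.
$$
This says that $P(r+s-C)<Bs$. Thus $N(p,c)<N(b,c)$, and we take $e=bc$.

If $e'=ac$, then $0<r+s-C<\theta(C-P)$, so $C>P$. If $ac$ is faulty in $\tau$ we take $e=ac$, so assume that $s\ge C-B$. Then
$$
r<B+\theta(C-P)\le C-A,
$$
so $bc$ is faulty in $\tau$. Since $A\theta<B$,
$$
Ar<AB+B(C-P)=B(C-B)\le Bs.
$$
Thus $N(a,c)<N(b,c)$, and we take $e=bc$.
\end{proof}

\begin{Theorem}\label{local}
Suppose that $M\ge4$ and $0<\epsilon\le72/M^3$. Suppose that $\tau_0,\ldots,\tau_n$ are marked triangles such that $\tau_{i+1}$ is a half of $\tau_i$ for $i<n$, and
\begin{enumerate}
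\item[1)] $N\le M$ on all sides of $\tau_0$,
\item[2)] $\tau_i$ has level $\ge\epsilon$ for $i<n$, and $\tau_n$ has level $<\epsilon$.
\end{enumerate}
Then $\tau_n$ is $\epsilon$-reduced.
\end{Theorem}

\begin{proof}
By Theorem \ref{key} and Lemma \ref{obtuse}, a faulty side $uv$ of any $\tau_i$ satisfies
\begin{equation}\label{eq13}
N(u,v)\le M,\qquad q_u+q_v\le M^2/6,\qquad d(u,v)\ge\epsilon.
\end{equation}
Thus $\tau_n$ has no faulty side, and it satisfies R3) by Lemmas \ref{halves} and \ref{criterion}. It satisfies R1) by assumption.

Suppose that R2) fails, so that $\tau_n$ has vertices $v,w$ with
\begin{equation}\label{eq14}
\delta(v,w)<\epsilon(q_v-q_w).
\end{equation}
In particular, $q_v>q_w$. We will show that $q_v\le M^2/6$, and that there is a lattice point $u$, independent of $v,w$, with $N(u,v)\le M$. Then (\ref{eq5}) gives $\delta(v,w)\ge72(q_v-q_w)/M^3$, which contradicts (\ref{eq14}).

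If $n=0$, let $u$ be the third vertex. By (\ref{eq4}), $q_v\le M/\sqrt3\le M^2/6$.

If $n>0$, write $\tau_{n-1}=\langle a,b,c\rangle$ and $\tau_n=\langle a,p,c\rangle$, with the notation above. Since $\eta\ge\epsilon$, (\ref{eq14}) holds with $\eta$ in place of $\epsilon$. This excludes $\{v,w\}=\{a,p\}$, because $\delta(a,p)=\eta(P-A)$. Four cases remain.
\begin{enumerate}
\item[a)] If $(v,w)=(p,c)$, then $r+s<P$, so $ab$ is faulty. Take $u=a$.
\item[b)] If $(v,w)=(a,c)$, then $r<A-C$, so $ab$ is faulty by (\ref{eq9}). Take $u=b$.
\item[c)] If $(v,w)=(c,a)$, then $r<C-A$, so $bc$ is faulty. Take $u=b$.
\item[d)] If $(v,w)=(c,p)$, then $r+s<(C-A)+(C-B)$, so $bc$ or $ac$ is faulty. Take $u=b$ or $u=a$ accordingly.
\end{enumerate}
In each case, the required bounds follow from (\ref{eq13}), applied to the faulty side of $\tau_{n-1}$ that we found.
\end{proof}

\section{Global reduction and the canonical tower}\label{Section4}

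Fix a fan $\Delta$ and a real number $t\ge1$, and let $\epsilon=1/t$. Using its vertices as a basis, we identify each triangle of $\Delta$ with $\sigma$. The definitions of Sections \ref{Section2} and \ref{Section3} then apply to the cones of any subdivision $\Sigma$ of $\Delta$. They do not depend on the ordering of the basis. The weight of an edge of $\Sigma$ does not depend on the triangle of $\Delta$ in which it is computed.

The {\it greedy algorithm} for $(\Delta,t)$ starts from a subdivision $\Sigma$ of $\Delta$. As long as some edge has weight $\ge\epsilon$, it bisects an edge of largest weight. Ties are broken arbitrarily.

A bisected edge is a marking of each triangle which contains it, and these triangles are replaced by their halves. By 2) of Lemma \ref{halves}, $\delta$ stays bounded during the algorithm. Thus $q_u+q_v=\delta(u,v)/d(u,v)$ is bounded on the bisected edges. Only finitely many rays can therefore be added, and the algorithm terminates.

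\begin{Definition}\label{final}
A subdivision of $\Delta$ is $t$-final if all of its triangles are $\epsilon$-reduced and all of its edges have weight $<\epsilon$. A side $ab$ of a triangle $\langle a,b,c\rangle$ is flat if $\delta(a,b)=\delta(a,c)+\delta(b,c)$. An edge is flat if it is a flat side of some triangle of the subdivision.
\end{Definition}

\begin{Proposition}\label{unique}
Suppose that $\Sigma$ is a $t$-final subdivision of $\Delta$.
\begin{enumerate}
\item[1)] A flat edge $ab$ of $\Sigma$ lies in two triangles $\langle a,b,c\rangle$ and $\langle a,b,c'\rangle$, with $a+b=c+c'$. In each of them, it is the only flat side and the only side of largest weight.
\item[2)] The fan obtained by bisecting all flat edges of $\Sigma$ depends only on $\Delta$ and $t$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We work in one triangle $\sigma$ of $\Delta$. For a triangle $\tau=\langle a_1,a_2,a_3\rangle$ of $\Sigma$, let $\alpha_\tau$ be the linear form with value 1 at the vertices. On the plane $\alpha_\tau=1$, (\ref{eq6}) becomes
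$$
E=-\sum_{i<j}\delta(a_i,a_j)x_ix_j=\sum_i\kappa_i\,\psi(x_i),
$$
where the $\kappa_i$ are determined by $\kappa_i+\kappa_j=\delta(a_i,a_j)$. This expression is independent of $\epsilon$. By R3), all $\kappa_i\ge0$. At most one of them is zero, and $\kappa_i=0$ exactly when the side opposite to $a_i$ is flat.

Let $V(\tau)$ be the set of lattice points in this plane at which $E$ vanishes, and let $K(\tau)$ be the cone which they span. If $\tau$ has no flat side, then $V(\tau)$ is the set of vertices of $\tau$. If $\tau=\langle a,b,c\rangle$ has the flat side $ab$, then $V(\tau)=\{a,b,c,c'\}$ with $c'=a+b-c$, and $q_{c'}>0$ by Lemma \ref{obtuse}.

Suppose that $\tau'\subset\sigma$ is a triangle of some $t$-final subdivision, and that $K(\tau)\cap\tau'$ has an interior point. By Lemma \ref{criterion}, both $\tau$ and $\tau'$ are $\epsilon'$-reduced for all $\epsilon'\le\epsilon$ which are close to $\epsilon$. By Lemma \ref{overlap}, $\ell_{\tau,\epsilon'}=\ell_{\tau',\epsilon'}$ for these $\epsilon'$. Differentiating with respect to $\epsilon'$ gives $\alpha_\tau=\alpha_{\tau'}$. Thus
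\begin{equation}\label{eq15}
V(\tau')=V(\tau).
\end{equation}

We now prove 1). Suppose that $ab$ is a flat side of $\tau=\langle a,b,c\rangle$. It does not lie in the boundary of $\sigma$, for there $N=2$, which contradicts (\ref{eq12}). The other triangle $\tau'$ of $\Sigma$ which contains $ab$ therefore lies in $\sigma$, and it has an interior point in common with $K(\tau)$. By (\ref{eq15}), $\tau'=\langle a,b,c'\rangle$, and $ab$ is its flat side.

Suppose that $ac$ were a side of $\tau$ of largest weight $\eta$. Since $\eta<\epsilon$, R2) and the positivity of $\delta$ give $\delta(b,c)>\eta(q_b-q_c)$. Then $\delta(a,b)=\delta(a,c)+\delta(b,c)>\eta(q_a+q_b)$, a contradiction. The same argument applies to $bc$ and to $\tau'$. This proves 1).

By (\ref{eq15}), the collection of cones $K(\tau)$ is the same for all $t$-final subdivisions. By 1), $\Sigma$ is obtained from this collection by choosing one diagonal in each cone which has four rays. Bisection of either diagonal gives the star subdivision of that cone at $a+b=c+c'$, and changes no other cone. This proves 2).
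\end{proof}

\begin{Lemma}\label{start}
The greedy algorithm for $(\Delta,t)$, started from $\Delta$, ends in a $t$-final subdivision.
\end{Lemma}

\begin{proof}
Every marking of $\sigma$ has level $1\ge\epsilon$ and no faulty side. By Theorem \ref{key}, no marked triangle which occurs has a faulty side. A triangle $\tau$ of the output is a half of a triangle of level $\ge\epsilon$, and its own level is $<\epsilon$. By 3) of Lemma \ref{halves}, $\tau$ is reduced at both of these levels. Thus it is $\epsilon$-reduced by Lemma \ref{criterion}.
\end{proof}

\begin{Definition}\label{tower}
Let $\Delta_t$ be the fan obtained by bisecting the flat edges of a $t$-final subdivision of $\Delta$. We call $(\Delta_t)_{t\ge1}$ the canonical tower of $\Delta$.
\end{Definition}

By Proposition \ref{unique} and Lemma \ref{start}, $\Delta_t$ is well defined, it is invariant under the automorphisms of $\Delta$, and it is obtained from $\Delta$ by bisections.

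\begin{Proposition}\label{count}
Suppose that $\Delta$ has $n$ triangles.
\begin{enumerate}
\item[1)] $\Delta_t$ has at most $512\,n\,t^{9/4}$ rays.
\item[2)] If $t'\ge t$, then $\Delta_{t'}$ is obtained from $\Delta_t$ by bisections.
\end{enumerate}
\end{Proposition}

\begin{proof}
A ray generator of $\Delta_t$ is a vertex of an $\epsilon$-reduced triangle or a sum of two such vertices. By Lemma \ref{size}, it satisfies $q\le8t^{3/4}$. For $R\ge8$, there are at most $R^3$ lattice points in $\sigma$ with $q\le R$. This proves 1).

For 2), run the greedy algorithm for $(\Delta,t')$ from $\Delta$. It passes through a $t$-final subdivision. Let $e$ be a flat edge of this subdivision. By 1) of Proposition \ref{unique}, the two triangles containing $e$ are not changed until $e$ is bisected. This happens either later in the algorithm, or at the end, where $e$ is still flat. The bisection of $e$ thus commutes with the bisections made in the meantime. Performing the bisections of all such $e$ first gives $\Delta_t$.
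\end{proof}

\section{Proof of polynomial strong factorization}\label{Section5}

Suppose that $\Sigma$ and $\Delta$ are fans with the same support. For each pair of triangles $\tau_1\in\Sigma$ and $\tau_2\in\Delta$ with a common interior point, consider the matrix which expresses the vertices of $\tau_1$ in the basis of vertices of $\tau_2$, together with its inverse. The {\it height} of $(\Sigma,\Delta)$ is the largest absolute value of an entry of one of these matrices.

\begin{Theorem}\label{TheoremA}
Suppose that $\Delta$ is a fan with $n$ triangles, and that $\Sigma$ is a nonsingular subdivision of $\Delta$ of height $H$. If $t\ge8H^6$, then $\Delta_t$ is obtained from $\Sigma$ by bisections. In particular, the toric morphism $X(\Sigma)\rightarrow X(\Delta)$ has a strong factorization with at most $2^{16}nH^{14}$ blow ups of invariant curves on each side.
\end{Theorem}

\begin{proof}
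The coordinates of the primitive normals to the sides of a triangle of $\Sigma$ are, up to sign, the entries of the inverse of its matrix of vertices. By (\ref{eq3}), $N\le M=8H^2$ on these sides. We have $M^3/72<8H^6\le t$.

Run the greedy algorithm for $(\Delta,t)$ from $\Sigma$. Each triangle of the output descends from a triangle of $\Sigma$ through a chain as in Theorem \ref{local}, so the output is $t$-final. By Proposition \ref{unique}, bisecting its flat edges gives $\Delta_t$. Each bisection adds one ray, so the last assertion follows from Proposition \ref{count} with $t=8H^6$.
\end{proof}

\begin{Theorem}\label{TheoremB}
There are absolute constants $c_1$ and $c_2$ with the following property. Suppose that $\Sigma$ and $\Delta$ are fans with the same support, that $(\Sigma,\Delta)$ has height $H$, and that $\Delta$ has $n$ triangles. If $t\ge c_1H^{78}$, then $\Delta_t$ is obtained from $\Sigma$ by bisections. In particular, the toric birational map $X(\Sigma)\dashrightarrow X(\Delta)$ has a strong factorization with at most $c_2nH^{176}$ blow ups of invariant curves on each side.
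\end{Theorem}

\begin{proof}
Let $t_1=(12H^2)^4$ and $R=4t_1^{3/4}=4\cdot12^3H^6$. Let $\Sigma'$ be an output of the greedy algorithm for $(\Sigma,t_1)$, started from $\Sigma$. We first show that $\Sigma'$ subdivides $\Delta$.

Suppose that $\tau$ is a triangle of $\Sigma'$, contained in $\tau_1\in\Sigma$. We compute in the basis of vertices of $\tau_1$. By Lemmas \ref{start} and \ref{size}, $q\le R$ at the vertices of $\tau$. Choose a triangle $\tau_2\in\Delta$ which has an interior point in common with $\tau$, and let $h$ be one of the three coordinate forms of $\tau_2$. Its coefficients are integers of absolute value at most $H$.

If $\tau$ had vertices $u,v$ with $h(u)>0>h(v)$, then $h([u,v])\ge q_u+q_v$. This would give $N(u,v)\ge(q_u+q_v)^2/(3H^2)$, and
$$
d(u,v)\ge\frac{q_u+q_v}{3H^2q_uq_v}>\frac1{3H^2R}=\frac1{t_1},
$$
which is impossible for an edge of $\Sigma'$. Since $h$ is positive at some point of $\tau$, we have $h\ge0$ on $\tau$. Thus $\tau\subset\tau_2$.

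The matrix of vertices of $\tau$ in the basis of $\tau_1$ has entries in $[0,R]$, so the entries of its inverse have absolute value at most $R^2$. Hence $(\Sigma',\Delta)$ has height at most $3HR^2$, which is a constant multiple of $H^{13}$. The theorem now follows from Theorem \ref{TheoremA}, applied to $\Sigma'$, and Proposition \ref{count}.
\end{proof}

\begin{Corollary}\label{universal}
For each integer $R\ge1$ there is a nonsingular projective toric 3-fold $Z$, with Picard number bounded by a fixed polynomial in $R$, such that the following holds. If $\Sigma$ is any complete nonsingular fan whose ray generators lie in $[-R,R]^3$, then the identity of the torus extends to a morphism $Z\rightarrow X(\Sigma)$ which is a composition of blow ups of invariant curves.
\end{Corollary}

\begin{proof}
Let $\Delta$ be the fan of $(\PP^1)^3$. The height of $(\Sigma,\Delta)$ is at most $2R^2$. Take $Z=X(\Delta_t)$ with $t=c_1(2R^2)^{78}$, and apply Theorem \ref{TheoremB} and Proposition \ref{count}.
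\end{proof}

\begin{Remark}
{\rm The proof of Theorem \ref{TheoremA} uses only that $\Delta$ is a complex of nonsingular cones glued along faces. A maximal cone of dimension less than three can be made into a face of a new triangle, over which $\Sigma$ is extended by taking joins. The theorem therefore also applies to toroidal modifications of a nonsingular 3-fold with a simple normal crossings divisor.}
\end{Remark}

We have not tried to optimize the exponents in Theorem \ref{TheoremB} or the count in Proposition \ref{count}. The bound on $t$ in Theorem \ref{TheoremA}, however, has the correct order.

\begin{Proposition}\label{sharp}
Let $\Delta$ be the fan of faces of $\sigma$. There are a constant $c>0$ and nonsingular subdivisions $\Sigma$ of $\Delta$, of arbitrarily large height $H$, such that $\Delta_t$ subdivides $\Sigma$ only if $t\ge cH^6$.
\end{Proposition}

\begin{proof}
Let $F_m$ be the Fibonacci numbers, and let $H=F_{m+1}$ with $m$ large. Construct $\Sigma$ by inserting the rays through $(0,F_{j+1},F_j)$ for $j=1,\ldots,m$. These are bisections, and $\Sigma$ has height $H$.

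Suppose that $\Delta_t$ subdivides $\Sigma$, and let $\epsilon=1/t$. Then $\Delta_t$ has an edge joining $e=(1,0,0)$ to a vector $w=(k,F_{m+1},F_m)$. If $w$ was inserted by bisecting a flat edge, then $e$ and $w-e$ are opposite generators of a cone $K(\tau)$ of Proposition \ref{unique}, and we replace $w$ by $w-e$. In either case, $ew$ is now a side of an $\epsilon$-reduced triangle. Since the second coordinate of $[e,w]$ is $-H$, R1) gives
\begin{equation}\label{eq16}
\epsilon\ge d(e,w)\ge H^2/(2q_w^2).
\end{equation}

Choose $y=(k',F_m,F_{m-1})\in\ZZ^3$ with $|q_y-q_wF_m/F_{m+1}|\le1$. Since $q_w\ge H$ is large, both $q_y$ and $q_w-q_y$ exceed $q_w/4$. As $F_{m-1}F_{m+1}-F_m^2=\pm1$, the last two coordinates of $[y,w]$ are at most $H+q_w/H$ in absolute value, and the three coordinates add up to zero. By 1) of Lemma \ref{size}, there is an absolute constant $c'$ such that
$$
\epsilon\le d(y,w-y)\le c'\left(\frac{H^2}{q_w^3}+\frac1{H^2q_w}\right).
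$$
For large $m$, (\ref{eq16}) shows that $c'H^2/q_w^3\le\epsilon/2$. Using (\ref{eq16}) again, we get $\epsilon\le2c'/(H^2q_w)\le2c'\sqrt{2\epsilon}/H^3$. Thus $t\ge H^6/(8c'^2)$.
\end{proof}

\end{document}
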